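\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hu}{{\mathcal H}^1}
\newcommand{\Km}{{\mathcal K}_m}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Pw}{{\mathcal P}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title[Crack growth with non-interpenetration]{An existence result for
quasi-static crack growth with non-interpenetration in planar elasticity}
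\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of quasi-static evolutions of brittle cracks in planar
linearized elasticity, under the constraint that the lips of the crack do not
interpenetrate. The energy and the constraint are
$$
\frac12\int_\Om \C e(u):e(u)\,dx+\int_\Om V(x,u-g(t))\,dx+\Hu(K),
\qquad [u]\cdot\nu\ge0\ \mbox{ on }K,
$$
where $g$ is the imposed displacement and $V$ is a convex confining potential
with growth of any order $p>1$. The cracks $K$ are arbitrary compact sets of
finite length with at most $m$ connected components.

Under this constraint, Hausdorff convergence of the cracks does not imply Mosco
convergence of the admissible displacements. We show that time-discrete
evolutions cannot create the oscillations responsible for this failure, and that
minimality passes to the limit in their absence. The main construction uses
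piecewise affine conjugate functions to join two constrained displacements
along a cut through the crack.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the slow growth of a brittle crack in a linearly elastic
plane body $\Om$. The lips of the crack may touch and slide on each other, but
they may not overlap. At time $t$, the energy of a displacement $u$ and of a
crack $K$ is
\begin{equation}\label{energy}
\frac12\int_\Om \C e(u):e(u)\,dx+\int_\Om V(x,u-g(t))\,dx+\Hu(K).
\end{equation}
Here $e(u)$ is the symmetric gradient, $\C$ is the elasticity tensor, $g(t)$ is
the imposed displacement, and $V$ is a convex potential with growth of order
$p>1$ (see (\ref{hyp}) below). The jump $[u]$ and the normal $\nu$ to the crack
must satisfy
\begin{equation}\label{constraint}
[u]\cdot\nu\ge0\qquad\mbox{on }K.
\end{equation}
The path of the crack is not prescribed. We look for a quasi-static evolution in
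the sense of Francfort and Marigo \cite{FM}: the crack increases, the energy is
at each time minimal among all configurations with a larger crack, and its
variation equals the work of the loads.

Without (\ref{constraint}) the problem is well understood. Existence was proved
by Dal Maso and Toader \cite{DT} in antiplane shear and by Chambolle \cite{Ch} in
planar elasticity, for cracks with a bounded number of connected components.
Both proofs rely on the stability of Neumann problems under Hausdorff convergence
of the cracks, studied in \cite{CD} and \cite{BV} for the Laplacian and by Dal
Maso, Ebobisse, and Ponsiglione \cite{DEP} for nonlinear equations. The bound on
the components was removed in \cite{FL} by the jump transfer lemma, which was
extended to finite elasticity in \cite{DFT} and to planar linearized elasticity in
\cite{FS}. In all these models a compressed body can release its energy by
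passing through itself.

For models which forbid this, Dal Maso and Lazzaroni \cite{DL} constructed
evolutions in finite elasticity, where the constraint is almost everywhere
injectivity and does not involve the normal to the crack. Condition
(\ref{constraint}) is its linearized counterpart (see \cite{ADF}). It is classical
for prescribed cracks \cite{KK}. For free cracks, Chambolle, Conti, and Francfort
\cite{CCF} obtained a phase-field approximation of the static energy, assuming a
uniform bound on the displacements. To our knowledge, no existence theorem was
available for evolutions with a free crack path under (\ref{constraint}).

The obstacle is that the stability theorems are false under this constraint. If
a sequence of zigzag cracks converges to a segment, the teeth interlock, and a
displacement that slides along the segment cannot be approximated
(Remark~\ref{zigzag}). So the usual proof that minimality passes to the limit in
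the time discretization breaks down.

We prove that quasi-static evolutions for (\ref{energy}) and (\ref{constraint})
exist in the class of cracks with at most $m$ connected components, and that the
standard time-discrete evolutions converge to them along a subsequence
(Theorem~\ref{main}). No regularity is imposed on the cracks.

The proof has two steps. In the first one we show that, if a sequence of cracks
loses length in the limit, this excess length can be removed at no cost in bulk
energy (Theorem~\ref{removal}). To do so we replace the crack and the
displacement by their limits in many small squares. On the other hand, a discrete
evolution is nearly optimal on every short time interval, with errors whose sum
over a fine partition is small. Hence the new part of the crack carries almost no
excess length at the time when it is created. The usual order of the argument is
thus reversed: we obtain information on the lengths before knowing that the limit
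is minimal. In the second step we prove that, along sequences with this property,
every admissible displacement can be approximated after adding cracks of vanishing
length (Theorem~\ref{transfer}). This takes the place of the jump transfer lemma.

Two of our tools have counterparts in \cite{DEP}. There a divergence free field is written
as the rotated gradient of a conjugate function, and a Sobolev function that is
constant quasi everywhere on a closed set is approximated by functions that are
constant near it. In \cite{DEP} these devices are applied to the stress. Contact
forces prevent the conjugate of the stress from being constant on the crack, so
we work with the displacement. As in \cite{CCF}, we read (\ref{constraint}) as
a sign condition on the singular part of $\dive u$. It is therefore insensitive to
the addition of rotated gradients, and the rotated gradient of a piecewise affine
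function has no strain. Such fields are the sliding block mechanisms of limit
analysis. We superpose them at all scales to remove the overlap created by a cut
through a rough crack (Lemma~\ref{gate}). The approximation property is used to
remove the small branches of a crack (Lemma~\ref{split}).

The theorem has two restrictions besides the dimension: the bound on the number
of components, and the presence of $V$. For $V(x,\xi)=\kappa|\xi|^2$, (\ref{energy})
is the energy of a thin film on an elastic foundation (see \cite{LBBHM}). One can
also take $V(x,\xi)=\kappa((|\xi|-M)^+)^p$ with any $\kappa,M>0$, which vanishes as
long as $|u-g(t)|\le M$. The condition $p>1$ is sharp in the following sense:
(\ref{constraint}) is not preserved in the limit by displacements that are only
bounded in $L^1$ (Remark~\ref{wedge}). We make no claim for $V=0$, or for cracks
with arbitrarily many components.

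{\small\tableofcontents}

\section{Notation and preliminaries}

We fix an integer $m\ge1$, an exponent $1<p<\infty$, and a bounded open set
$\Om\subset\R^2$ whose boundary is Lipschitz, and of class $C^1$ outside a finite
set. The traction free part $\partial_N\Om$ is a closed subset of $\partial\Om$ with
finitely many components. It may be empty or equal to $\partial\Om$. A
{\it continuum\/} is a compact connected set. We write $|E|$ for the Lebesgue
measure in one or two dimensions, $1_E$ for the characteristic function, and
$\nabla^\perp\Psi:=(\partial_2\Psi,-\partial_1\Psi)$.

\subsection{Convergence of cracks}
Let $\Km$ be the class of compact sets $K\subset\overline\Om$ with at most $m$
components and $\Hu(K)<\infty$. We write $K_n\to K$ for convergence in the
Hausdorff metric, for which the empty set is isolated. We use the following facts
(see \cite[Sections 3 and 6]{DT} and \cite[Chapter 3]{Fa}).
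\begin{itemize}
\item[($K_1$)] A sequence in $\Km$ with bounded lengths has a subsequence
converging to some $K\in\Km$, and then
$\Hu(K\cap U)\le\liminf_n\Hu(K_n\cap U)$ for every open set $U$.
\item[($K_2$)] A sequence of increasing maps from $[0,T]$ into the compact
subsets of $\overline\Om$ has a subsequence which converges at every time.
\item[($K_3$)] A continuum of finite length is arcwise connected, and is covered by
countably many $C^1$ arcs up to an $\Hu$-null set.
\end{itemize}
Recall also that, if $K$ is compact and $A$ is closed, every component of $K\cap A$
either meets $\partial A$ or is a component of $K$. In particular
\begin{equation}\label{lower}
\Hu(K\cap B(x,r))\ge r\quad\mbox{if $x\in K$ and $B(x,r)$ contains no component
of $K$.}
\end{equation}

We write $K_n\to(K,\vartheta)$ if $K_n\to K$ in $\Km$, the measures $\Hu\res K_n$
converge weakly$^*$ to a finite measure $\mu$, and $\vartheta$ is the density of the
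absolutely continuous part of $\mu$ with respect to $\Hu\res K$. By ($K_1$) we have
$\vartheta\ge1$.

\begin{lemma}\label{comp}
{\rm (i)} Let $K$ be compact, let $P$ be an open set whose closure meets $K$, and
let $Y$ be a continuum containing $K\cap\partial P$. Then $(K\setminus P)\cup Y$ has
no more components than $K$.

{\rm (ii)} Let $L$ and $H$ be compact sets with at most $N$ and $k$ components, at
Hausdorff distance at most $\delta$. Then $L$ is contained in a compact set $L'$ with
at most $k$ components and $\Hu(L'\setminus L)\le CN\delta$. If
$L\subset\overline\Om$ and $\delta$ is small, we can take $L'\subset\overline\Om$.
\end{lemma}

\begin{proof}
In (i), each component of $K\setminus P$ meets $Y$ or is a component of $K$ disjoint
from $\overline P$. In (ii), join two components of $L$ by an arc of length at most
$C\delta$ whenever their distance is at most $2\delta$ and they are not yet
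connected. Fewer than $N$ arcs are used. The resulting groups of components have
disjoint closed $\delta$-neighbourhoods. These cover $H$ and each meets $H$, so there
are at most $k$ groups.
\end{proof}

\subsection{Flat squares}
\begin{definition}
Let $K\subset H$ belong to $\Km$ and let $0<\e<1/100$. Consider a square $Q$, written
as $(-\rho,\rho)^2$ in suitable orthonormal coordinates, such that $\overline Q$
contains no component of $K$. We say that $Q$ is {\it $\e$-flat for $(K,H)$\/} if
there are a compact set $F\subset(-\rho,\rho)$ and a function
$\phi\in C^1([-\rho,\rho])$, with $\phi(0)=0$ and $|\phi'|\le\e$, satisfying the
conditions below. Here $\Gamma$ is the graph of $\phi$, $\Gamma_E$ is its part over
a set $E$, and $Q^+$, $Q^-$ are the parts of $Q$ above and below $\Gamma$.
\begin{itemize}
\item[($F_1$)] $\Gamma_F\subset K$ and
$\Hu\big((\overline Q\cap(H\cup\Gamma))\setminus\Gamma_F\big)\le\e\rho$.
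\item[($F_2$)] $H\cap\overline Q\subset
\Delta:=\{x\in\overline Q:|x_2-\phi(x_1)|\le\dist(x_1,F)\}$.
\item[($F_3$)] Either $\overline Q\subset\Om$, or $Q\cap\Om=Q^+$ and
$\overline Q\cap\partial\Om=\Gamma$. In the second case $\Gamma$ is contained in
$\partial_N\Om$ or disjoint from it.
\end{itemize}
\end{definition}

It follows that $\Delta\subset\{|x_2|\le2\e\rho\}$ and $\Hu(K\cap Q)\ge\rho$.

\begin{lemma}\label{flat}
Let $\Gamma^*$ be a compact $C^1$ arc contained in $\Om$ or in $\partial\Om$. For
$\Hu$-a.e.\ $x\in K\cap\Gamma^*$, every sufficiently small square centred at $x$, with
$x_1$-axis tangent to $\Gamma^*$, is $\e$-flat for $(K,H)$ with
$\Gamma=\Gamma^*\cap\overline Q$.
\end{lemma}

\begin{proof}
Almost every $y\in K\cap\Gamma^*$ lies in a component of $K$ which is not a point,
and satisfies $\Hu((H\setminus\Gamma^*)\cap B(y,r))=o(r)$. If $z\in H$ is close to
$y$, (\ref{lower}) in the ball $B(z,\dist(z,\Gamma^*))$ gives
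$\dist(z,\Gamma^*)=o(|z-y|)$. So the compact sets
$$
A_k:=\{y\in K\cap\Gamma^*:\ \dist(z,\Gamma^*)\le|z-y|/10
\ \mbox{ for all }z\in H\cap B(y,1/k)\}
$$
cover almost all of $K\cap\Gamma^*$. Let $x$ be a density point of $A_k$ in
$\Gamma^*$, other than a corner of $\partial\Om$ or an endpoint of $\Gamma^*$ or of
$\partial_N\Om$. Set
$$
F:=\{a:\ |a|\le(1-\e/8)\rho,\ (a,\phi(a))\in A_k\}.
$$
For almost every such $x$, ($F_1$) and ($F_3$) hold for small $\rho$. If
$z\in H\cap\overline Q$ and $a\in F$, then $h:=|z_2-\phi(z_1)|$ satisfies
$h\le2\dist(z,\Gamma^*)\le(2|z_1-a|+h)/5$. This gives ($F_2$).
\end{proof}

By ($K_3$), almost every point of $K$ is the centre of arbitrarily small $\e$-flat
squares. Disjoint flat squares satisfy
\begin{equation}\label{sumrho}
\textstyle\sum_j\rho_j\le\Hu(K).
\end{equation}
Hence Vitali's theorem \cite[Theorem 1.10]{Fa} applies in the following form. If
a family of flat squares contains arbitrarily small squares centred at almost every
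point of a Borel set $E\subset K$, then finitely many of them, with disjoint
closures, cover $E$ up to a set of arbitrarily small length.

\subsection{The non-interpenetration condition}
Suppose that a field $v\in L^1_{\rm loc}$ is of class $H^1_{\rm loc}$ outside a
closed set of zero area. We denote by $e(v)$ the symmetric gradient computed
outside this set. If $e(v)\in L^2$, the {\it opening\/} of $v$ is the distribution
$$
\op v:=\dive v-\tr e(v).
$$
Note that $\op(\chi v)=\chi\op v$ for smooth $\chi$. If $b\in H^1$ and $\phi$ is
Lipschitz, then
\begin{equation}\label{opgraph}
\op\big(b\,1_{\{x_2>\phi(x_1)\}}\big)=(b\cdot\n_\phi)\,dx_1,\qquad
\n_\phi:=(-\phi',1),
\end{equation}
where the right-hand side is a measure on the graph of $\phi$. If $v$ is integrable
on a square and $c<c'$ are Lebesgue points of $x_1\mapsto v(x_1,\cdot)\in L^1$, then
\begin{equation}\label{opcut}
\op\big(v1_{\{c<x_1<c'\}}\big)=1_{\{c<x_1<c'\}}\op v
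+v_1\Hu\res\{x_1=c\}-v_1\Hu\res\{x_1=c'\}
\end{equation}
in every open subset of the square where $\op v$ is a measure. To see this, multiply
$v$ by piecewise affine functions of $x_1$ which increase to $1_{(c,c')}$.

We take as unknown $v=u-g(t)$, extended by zero outside $\Om$. For a compact set
$K\subset\overline\Om$ of finite length, let $\A(K)$ be the set of all
$v\in L^p(\R^2,\R^2)$ such that
\begin{gather*}
v=0\ \mbox{ a.e.\ outside }\Om,\qquad
v\in H^1_{\rm loc}(\R^2\setminus(K\cup\partial_N\Om),\R^2),\qquad e(v)\in L^2,\\
\op v\ge0\quad\mbox{in }{\mathcal D}'(\R^2\setminus\partial_N\Om).
\end{gather*}
The first line includes the Dirichlet condition on
$\partial\Om\setminus(K\cup\partial_N\Om)$. The set $\A(K)$ is a convex cone which
increases with $K$. We put $\|v\|:=\|v\|_{L^p}+\|e(v)\|_{L^2}$.

\begin{remark}
If $v$ is a special function of bounded deformation, then
$\op v=[v]\cdot\nu\,\Hu\res J_v$, and our condition is exactly (\ref{constraint}). In
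general, Step~1 in the proof of Lemma~\ref{split} shows that every $v\in\A(K)$ has
nontangential traces on both sides at almost every point of
$K\setminus\partial_N\Om$, and that they satisfy (\ref{constraint}).
\end{remark}

\begin{lemma}\label{closed}
Let $K_n\to K$ in $\Km$ and let $v_n\in\A(K_n)$ with $\|v_n\|$ bounded. Then a
subsequence converges to some $v\in\A(K)$, weakly in $L^p$ and strongly in $L^1$ and
in $L^2_{\rm loc}(\R^2\setminus(K\cup\partial_N\Om))$, with
$e(v_n)\rightharpoonup e(v)$ weakly in $L^2$.
\end{lemma}

\begin{proof}
By Korn's inequality, $v_n$ is eventually bounded in $H^1$ on every ball whose closure
does not meet $K\cup\partial_N\Om$. This set has zero area and $p>1$, so Rellich's
theorem gives the stated convergences. They imply $\op v_n\to\op v$ in the sense of
distributions.
\end{proof}

\subsection{Quasi-static evolutions}
Let $\C(x)$ be a measurable field of symmetric linear maps on symmetric matrices,
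and let $V\colon\Om\times\R^2\to[0,\infty)$ be a Carath\'eodory function, convex in
the second variable. We assume that, for some $0<c_1\le c_2$,
\begin{equation}\label{hyp}
c_1|E|^2\le\C(x)E:E\le c_2|E|^2,\qquad
c_1|\xi|^p-c_2\le V(x,\xi)\le c_2(1+|\xi|^p).
\end{equation}
Given $g\in W^{1,1}(0,T;H^1(\Om,\R^2))$, we define
\begin{align*}
\E(t,v)&:=\int_\Om\Big[\frac12\,\C e(v+g(t)):e(v+g(t))+V(x,v)\Big]dx,\\
\G(t,v,K)&:=\E(t,v)+\Hu(K),\\
\Pw(t,v)&:=\partial_t\E(t,v)=\int_\Om\C e(v+g(t)):e(\dot g(t))\,dx.
\end{align*}
Thus $\G$ is the energy (\ref{energy}) of $u=v+g(t)$. The functional $\E(t,\cdot)$ is
coercive and continuous for $\|\cdot\|$, and lower semicontinuous for the convergence
in Lemma~\ref{closed}. It has a minimizer on each $\A(K)$, and the strain of the
minimizer is unique.

\begin{definition}
A pair $(v,K)$, with $K\in\Km$ and $v\in\A(K)$, is {\it stable at time $t$\/} if
$\G(t,v,K)\le\G(t,w,H)$ whenever $H\in\Km$, $H\supset K$, and $w\in\A(H)$. A map
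$t\mapsto(v(t),K(t))$ is a {\it quasi-static evolution\/} if
\begin{itemize}
\item[($E_1$)] $K(s)\subset K(t)$ for $0\le s\le t\le T$;
\item[($E_2$)] $(v(t),K(t))$ is stable at time $t$, for every $t\in[0,T]$;
\item[($E_3$)] $t\mapsto\Pw(t,v(t))$ is integrable and, for every $t\in[0,T]$,
$$\G(t,v(t),K(t))=\G(0,v(0),K(0))+\int_0^t\Pw(r,v(r))\,dr.$$
\end{itemize}
\end{definition}

\section{Removal of the excess length}

The result of this section says that the length lost by a sequence of cracks
does not help to lower the bulk energy.

\begin{theorem}\label{removal}
Let $K_n\to(K,\vartheta)$ and let $v_n\in\A(K_n)$ with $\|v_n\|$ bounded. Let
$U\subset\R^2$ be open, let $t\in[0,T]$, and let $\eta>0$. Then there exist a compact
set $Z\subset U$ and, along a subsequence, sets $K_n'\in\Km$ and fields
$v_n'\in\A(K_n')$, such that $K_n'\supset K_n\setminus Z$ and
$$
\limsup_{n\to\infty}\big[\G(t,v_n',K_n')-\G(t,v_n,K_n)\big]\le
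\eta-\int_{K\cap U}(\vartheta-1)\,d\Hu.
$$
\end{theorem}

In the proof we pass from $v_n$ to its limit $v$ across short segments transversal
to the crack. The two sides of such a segment may overlap by as much as $|v-v_n|$,
and near the crack this difference is only known to be small in $L^1$. The next lemma
provides a field which opens the segment by this amount.

\begin{lemma}\label{gate}
Let $S:=(-4s,4s)^2$ and let $\Sigma$ be a compact set of finite length with at most
$2m+1$ components. Let $D=S$, or let $D=S\cap\{x_2>\phi(x_1)\}$, where $\phi$ is a
$C^1$ function with $|\phi|\le s/2$ and $|\phi'|\le1/2$ whose graph is contained in
$\Sigma$. Let $d\in L^p(S,\R^2)\cap H^1_{\rm loc}(S\setminus\Sigma,\R^2)$ vanish
outside $D\cap\{|x_2|<s\}$, with $e(d)\in L^2(S)$.

Then, for all $c$ in a subset of $(-s,s)$ of positive measure, there exist a
continuum $G\subset S\cap\overline D$ containing
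$\overline D\cap(\{c\}\times[-s,s])$, and a field
$z\in H^1_{\rm loc}(\R^2\setminus G,\R^2)$ vanishing outside $D$, such that
\begin{gather}
\op z\ge|d|\,\Hu\res\{x_1=c\},\label{g1}\\
\Hu(G)\le C\big(s+\Hu(\Sigma\cap S)\big),\qquad
\int_S|z|^p\,dx\le C\int_S|d|^p\,dx,\label{g2}\\
\int_S|e(z)|^2\,dx\le C\int_S|e(d)|^2\,dx+C\Big(\frac1{s^2}\int_S|d|\,dx\Big)^2,
\label{g3}
\end{gather}
where $C$ depends only on $m$ and $p$.
\end{lemma}

\begin{proof}
We add the origin to $\Sigma$ and set $\delta(x):=\dist(x,\Sigma)$. We consider only
values $c\in(-s,s)$ for which the line $\{x_1=c\}$ meets $\Sigma$ in a null set and
$d(c,\cdot)$ is the trace of $d$. Almost every $c$ has these properties.

\smallskip\noindent{\it Step 1. A majorant of $|d|$ on the line.}
Let $I_0:=(-s,s)$ if $D=S$, and $I_0:=(\phi(c),s)$ otherwise. For a dyadic subinterval
$I$ of $I_0$ with midpoint $y_I$, let $x_I:=(c,y_I)$ and $B_I:=B(x_I,|I|)$. We call $I$
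{\it free\/} if $\delta(x_I)>2|I|$. The halves of a free interval are free. Let
$\mathcal W$ be the family of maximal free intervals, and $\mathcal N$ the family of
intervals that are not free. The intervals of $\mathcal W$ cover almost all of $I_0$.

If $I\in\mathcal W$, then $\delta(x_I)<5|I|$, because the parent of $I$ is not free
or, if $I=I_0$, because $0\in\Sigma$. Hence
\begin{equation}\label{whit}
|I|<\delta<6|I|\quad\mbox{on }B_I,\qquad I\in\mathcal W.
\end{equation}
So these balls have bounded overlap. They are contained in $D\cap(-3s,3s)^2$.

Let $r_I$ be the $L^2(B_I)$-projection of $d$ onto the infinitesimal rigid motions.
Then
$$
M_I:=\sup_{B_I}|r_I|\le\frac C{|I|^2}\int_{B_I}|d|\,dx,
$$
and by Korn's inequality
$$
\int_{B_I}\Big(|\nabla(d-r_I)|^2+\frac{|d-r_I|^2}{|I|^2}\Big)dx\le
C\int_{B_I}|e(d)|^2\,dx.
$$
Take $\zeta_I\in C_c^\infty(B_I,[0,1])$ with $\zeta_I=1$ on $\{c\}\times I$ and
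$|\nabla\zeta_I|\le C/|I|$, and set
$$
M:=\sum_{I\in\mathcal W}M_I1_I,\qquad h:=\sum_{I\in\mathcal W}\zeta_I|d-r_I|.
$$
Then $h\in H^1(\R^2)$, $h$ vanishes outside $D$, and
\begin{gather}
|d(c,\cdot)|\le M+h(c,\cdot)\quad\mbox{a.e.\ in }I_0,\label{major}\\
\int|\nabla h|^2\,dx\le C\int_S|e(d)|^2\,dx,\qquad
\int h^p\,dx\le C\int_S|d|^p\,dx.\label{hest}
\end{gather}

\smallskip\noindent{\it Step 2. Choice of $c$.}
For $q=1$ and $q=p$, Jensen's inequality and (\ref{whit}) give
$$
\int_{I_0}M^q\,dy\le C\sum_{I\in\mathcal W}\frac1{|I|}\int_{B_I}|d|^q\,dx\le
C\int_{S\cap\{|x_1-c|<\delta(x)\}}\frac{|d|^q}{\delta}\,dx.
$$
The integral of the last term with respect to $c$ is at most $C\int_S|d|^q\,dx$.

If $I\in\mathcal N$, then $\delta\le3|I|$ on $\{c\}\times I$. Therefore
\begin{equation}\label{sumN}
\sum_{I\in\mathcal N}|I|\le\sum_{j\ge0}
\big|\{y\in(-s,s):\delta(c,y)\le6s2^{-j}\}\big|.
\end{equation}
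For $r\le s$, take a maximal family of disjoint balls of radius $r$ centred in
$\Sigma\cap[-2s,2s]^2$. By (\ref{lower}) it has at most $\Hu(\Sigma\cap S)/r+2m+2$
elements. The concentric closed balls of radius $3r$ cover
$\{\delta\le r\}\cap(-s,s)^2$, so
$$
\big|\{\delta\le r\}\cap(-s,s)^2\big|\le Cr\big(s+\Hu(\Sigma\cap S)\big).
$$
This is trivial for $r>s$. Hence the integral with respect to $c$ of the right-hand
side of (\ref{sumN}) is at most $Cs(s+\Hu(\Sigma\cap S))$. By Chebyshev's inequality,
for all $c$ in a set of positive measure we have
\begin{equation}\label{goodc}
\sum_{I\in\mathcal N}|I|\le C\big(s+\Hu(\Sigma\cap S)\big),\qquad
\int_{I_0}M^q\,dy\le\frac Cs\int_S|d|^q\,dx\quad(q=1,p).
\end{equation}

\smallskip\noindent{\it Step 3. The conjugate function.}
Let $\overline M$ be the mean value of $M$ on $I_0$. Consider the pyramids
$$
\Psi_I(x):=\big(|I|/2-|x_1-c|-|x_2-y_I|\big)^+.
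$$
The functions $\partial_2\Psi_I(c,\cdot)$ form the Haar system of $I_0$. Since $M$ is
constant on free intervals, its Haar expansion, which converges in $L^1$, reads
$$
M-\overline M=\sum_{I\in\mathcal N}a_I\,\partial_2\Psi_I(c,\cdot),\qquad
|a_I|\le\frac1{|I|}\int_IM\,dy.
$$
Let $\Psi:=\sum_{I\in\mathcal N}a_I\Psi_I$. The pyramids of generation $j$ have
essentially disjoint supports, so their sum $\Psi^j$ satisfies
$$
\int|\nabla\Psi^j|^p\,dx\le C\sum|I|^2|a_I|^p\le C2^{-j}s\int_{I_0}M^p\,dy.
$$
By (\ref{goodc}) the series converges in $W^{1,p}(\R^2)$ and
$\int|\nabla\Psi|^p\,dx\le C\int_S|d|^p\,dx$. In $\{x_1>c\}$ the sum is locally finite,
so $\nabla^\perp\Psi$ is locally constant there outside the edges of the pyramids.
Since $|\phi'|\le1/2$, $\Psi$ vanishes outside $D$. Computing term by term, we get
$$
\op\big(\nabla^\perp\Psi\,1_{\{x_1>c\}}\big)=(M-\overline M)\,\Hu\res(\{c\}\times I_0).
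$$

Take $\zeta\in C_c^\infty((-3s,3s)^2,[0,1])$ with $\zeta=1$ on $[-s,s]^2$ and
$|\nabla\zeta|\le C/s$, and define
$$
z:=\big(\nabla^\perp\Psi+h\,e_1+\overline M\zeta\,(e_1+e_2)\big)1_{D\cap\{x_1>c\}}.
$$
Let $G$ be the union of $\overline D\cap(\{c\}\times[-3s,3s])$, of the edges of the
pyramids $\Psi_I$, $I\in\mathcal N$, which lie in $\{x_1\ge c\}$, and, if $D\ne S$, of
the graph of $\phi$ over $[c,3s]$. The edges are attached to the vertical segment and
accumulate only there. So $G$ is a continuum, and $z\in H^1_{\rm loc}$ outside $G$.

On $\{c\}\times I_0$ the density of $\op z$ is $M+h$. On the rest of the vertical
segment it is $h+\overline M\zeta\ge0$. On the graph of $\phi$ we have
$\op z=\overline M\zeta(1-\phi')\,dx_1\ge0$. Hence (\ref{g1}) follows from
(\ref{major}). The term $\nabla^\perp\Psi$ does not contribute to $e(z)$, so (\ref{g2})
and (\ref{g3}) follow from (\ref{hest}) and (\ref{goodc}).
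\end{proof}

\begin{proof}[Proof of Theorem~\ref{removal}]
Let $\mu$ be the limit of $\Hu\res K_n$. Along a subsequence, $v_n\to v\in\A(K)$ as in
Lemma~\ref{closed}, and the measures
$$
\big(1+|e(g(t))|^2+|e(v_n)|^2+|e(v)|^2+|v_n|^p+|v|^p\big)1_\Om\,dx+\Hu\res K_n
$$
converge weakly$^*$ to a finite measure $\lambda\ge\mu$.

Fix $0<\e<1/100$. Given a square $Q$ that is $\e$-flat for $(K,K)$, we set
$$
s:=8\e\rho,\qquad A:=Q\cap\{|x_1|<\rho-8s\},\qquad
S^\pm:=(\pm(\rho-4s),0)+(-4s,4s)^2.
$$
If $\Gamma^*$ is a $C^1$ arc, then for $\Hu$-a.e.\ $x\in\Gamma^*$ the differentiation
theorem gives a number $\lambda_x$ such that
$|\lambda-\lambda_x\Hu\res\Gamma^*|(B(x,r))=o(r)$. Hence, by Lemma~\ref{flat}, almost
every point of $K\cap U$ is the centre of arbitrarily small $\e$-flat squares with
$\overline Q\subset U$ and
\begin{equation}\label{ends}
\lambda(\overline Q\setminus A)\le C\e\big(\lambda(\overline Q)+\rho\big).
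\end{equation}
Here and below $C$ does not depend on $\e$, $Q$, or $n$. We first modify $v_n$ and $K_n$
in one such square.

For large $n$, the set $\Sigma_n:=K_n\cup K\cup\Gamma$ meets $\overline Q$ only in
$\{|x_2|<s/2\}$. Let $\chi=\chi(x_2)\in C_c^\infty((-s,s),[0,1])$ with $\chi=1$ on
$[-s/2,s/2]$, and let $d_n:=\chi(v-v_n)$ in $Q$. By Lemma~\ref{closed},
\begin{equation}\label{dn}
d_n\to0\ \mbox{ in }L^1(Q),\qquad e(d_n)-\chi\,(e(v)-e(v_n))\to0\ \mbox{ in }L^2(Q).
\end{equation}
We apply Lemma~\ref{gate} to $d_n$ and $\Sigma_n$ in the squares $S^\pm$, with
$D=S^\pm\cap\Om$. We obtain abscissae $c_n^\pm$, continua $G_n^\pm$, and fields
$z_n^\pm$. We can choose $c_n^\pm$ so that (\ref{opcut}) holds for $d_n$. Let
$P_n:=(c_n^-,c_n^+)\times(-s,s)$ and
\begin{gather*}
Y_n:=\big((K\cup\Gamma)\cap\overline P_n\big)\cup G_n^-\cup G_n^+,\qquad
K_n':=(K_n\setminus P_n)\cup Y_n,\\
v_n':=v_n+d_n1_{P_n}+z_n^-+z_n^+.
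\end{gather*}
Each component of $K\cap\overline P_n$ meets a vertical side of $P_n$, and $\Gamma$
joins these two sides. So $Y_n$ is a continuum containing $K_n\cap\partial P_n$. As
$K_n$ meets $P_n$ for large $n$, Lemma~\ref{comp}(i) gives $K_n'\in\Km$.

In $P_n\cap\{|x_2|<s/2\}$ we have $v_n'=v+z_n^-+z_n^+$. Hence $v_n'$ is of class
$H^1_{\rm loc}$ outside $K_n'\cup\partial_N\Om$. In $Q\setminus\partial_N\Om$ we have
$\op d_n=\op v-\op v_n$, so (\ref{opcut}) and (\ref{g1}) give
$$
\op v_n'\ge1_{P_n}\op v+1_{\R^2\setminus P_n}\op v_n\ge0
\qquad\mbox{in }\R^2\setminus\partial_N\Om.
$$
Thus $v_n'\in\A(K_n')$.

Let $f(w)\ge0$ denote the integrand of $\E(t,w)$, extended by zero outside $\Om$. We
have $v_n'=v_n$ a.e.\ outside $A\cup S^-\cup S^+$, and $v_n'=\chi v+(1-\chi)v_n$ in $A$.
By (\ref{dn}), convexity, and lower semicontinuity,
$$
\limsup_n\int_A\big(f(v_n')-f(v_n)\big)dx\le
\limsup_n\int_A\chi\,\big(f(v)-f(v_n)\big)dx\le0.
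$$
By ($F_1$) we have $\Hu((K\cup\Gamma)\cap S^\pm)\le Cs$. So (\ref{g2}), (\ref{g3}), and
(\ref{dn}) give
$$
\limsup_n\Big(\int_{S^\pm}f(v_n')\,dx+\Hu(G_n^\pm)\Big)\le
C\lambda(\overline Q\setminus A)+Cs.
$$
Finally, $K_n\cap A\subset P_n$, and so
$$
\liminf_n\Hu(K_n\cap P_n)\ge\mu(A)\ge
\int_{K\cap\overline Q}\vartheta\,d\Hu-\lambda(\overline Q\setminus A).
$$
Since $\Hu(\Gamma\setminus K)\le\e\rho$, these inequalities and (\ref{ends}) yield
$$
\limsup_n\big[\G(t,v_n',K_n')-\G(t,v_n,K_n)\big]\le
C\e\big(\lambda(\overline Q)+\rho\big)-\int_{K\cap\overline Q}(\vartheta-1)\,d\Hu.
$$

By Vitali's theorem there are finitely many squares $Q_j$ as above, with disjoint
closures, such that $Z:=\bigcup_j\overline Q_j$ satisfies
$\int_{(K\cap U)\setminus Z}(\vartheta-1)\,d\Hu\le\e$. We perform the construction in
each of them. By (\ref{sumrho}) the total error is at most
$\e+C\e(\lambda(\R^2)+\Hu(K))$, which is less than $\eta$ for small $\e$.
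\end{proof}

\section{Approximation of admissible displacements}

We now prove the approximation property needed for the limit of the minimality
condition. The hypothesis is that, near most points of the limit, the cracks
contain subsets with almost no excess length.

\begin{definition}\label{taut}
A sequence $K_n\to K$ in $\Km$ is {\it taut\/} if for every $\eta>0$ there are finitely
many sequences $K_n^i\subset K_n$ in $\Km$ such that $K_n^i\to(K^i,\vartheta^i)$ and
$$
\Hu\Big(K\setminus\bigcup_i\{x\in K^i:\vartheta^i(x)<1+\eta\}\Big)\le\eta.
$$
\end{definition}

This holds, for instance, if $\Hu(K_n)\to\Hu(K)$.

\begin{theorem}\label{transfer}
Let $K_n\to K$ be a taut sequence in $\Km$, let $H\in\Km$ with $H\supset K$, and let
$w\in\A(H)$. Then there exist $H_n\in\Km$ with $H_n\supset K_n$, and $w_n\in\A(H_n)$,
such that
$$
\|w_n-w\|\to0,\qquad\limsup_{n\to\infty}\Hu(H_n\setminus K_n)\le\Hu(H\setminus K).
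$$
\end{theorem}

We need two lemmas. The first one finds graphs that are almost contained in $K_n$
and whose slope is everywhere close to the slope of the limit.

\begin{lemma}\label{graphs}
Under the hypotheses of Theorem~\ref{transfer}, let $Q$ be $\e$-flat for $(K,H)$ and let
$\delta>0$. For $n$ large there is a Lipschitz function $\phi_n$ on $[-\rho,\rho]$, with
graph $\Gamma_n\subset\overline\Om$, such that
$$
|\phi_n-\phi|+|\phi_n'-\phi'|\le\delta\ \mbox{ a.e.},\qquad
\Hu(\Gamma_n\setminus K_n)\le\Hu(\Gamma\setminus K)+\delta.
$$
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, let $K_n^i$ be as in Definition~\ref{taut}, and let $\mu^i$ be the
limit of $\Hu\res K_n^i$. By Lemma~\ref{flat} and the differentiation theorem, almost
every $x\in\Gamma\cap K^i$ with $\vartheta^i(x)<1+\eta$ is the centre of arbitrarily
small squares $Q'\subset Q$, of side $2r$, which are $\eta$-flat for $(K^i,K^i)$ with
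graph $\Gamma\cap\overline{Q'}$ and satisfy $\mu^i(\overline{Q'})<2r(1+\eta)$. Finitely
many such squares, with disjoint closures, cover $\Gamma\cap K$ up to a set of length
$2\eta$.

Consider one of them, in its own coordinates. Let $X$ and $X'$ be the endpoints of
$\Gamma\cap\overline{Q'}$. For large $n$ the set
$$
(K_n^i\cap\overline{Q'})\cup\big(\{-r,r\}\times[-3\eta r,3\eta r]\big)
$$
contains $X$ and $X'$, has at most $m+2$ components, and has Hausdorff distance at most
$4\eta r$ from $\Gamma\cap\overline{Q'}$. By Lemma~\ref{comp}(ii) we can make it connected
by adding a length $C\eta r$. Hence there is an arc $\gamma\colon[0,l]\to\R^2$ from $X$ to
$X'$, parametrized by arc length, with $l\le2r(1+C\eta)$, which lies in $K_n$ except for
a length $C\eta r$. Let $\tau:=(X'-X)/|X'-X|$. Then
$$
\int_0^l|\gamma'-\tau|^2=2(l-|X'-X|)\le C\eta r.
$$
Let $E$ be the closed set of points of $[0,l]$ such that the mean of $|\gamma'-\tau|^2$
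is at most $\eta^{1/2}$ on every subinterval containing the point. By the maximal
inequality, $l-|E|\le C\eta^{1/2}r$. Let $\tilde\gamma$ agree with $\gamma$ on
$E\cup\{0,l\}$ and be affine on each complementary interval. Each such interval has an
endpoint in $E$, so $|\tilde\gamma'-\tau|\le\eta^{1/4}$ a.e. Moreover, $\tilde\gamma$ lies
in $K_n$ except for a length $C\eta^{1/2}r$.

The tangent to $\Gamma\cap\overline{Q'}$ differs from $\tau$ by at most $2\eta$. So, if we
replace $\Gamma\cap\overline{Q'}$ by $\tilde\gamma$ in each square, we obtain the graph of
a function $\phi_n$ with $\phi_n(\pm\rho)=\phi(\pm\rho)$ and
$|\phi_n'-\phi'|\le C\eta^{1/4}$. The part of this graph outside $K_n$ has length at most
$\Hu(\Gamma\setminus K)+2\eta+C\eta^{1/2}\rho$.

If $\Gamma\subset\partial\Om$, we replace $\phi_n$ by $\max\{\phi_n,\phi\}$. This changes
only parts of the curves $\tilde\gamma$ that lie outside $\overline\Om$, hence outside
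$K_n$, and the estimates remain valid. It is now enough to take $\eta$ small.
\end{proof}

The second lemma splits an admissible displacement, up to a small error, into two
admissible parts. One of them jumps only on $\Gamma$, and the other one has a short
crack in $Q$.

\begin{lemma}\label{split}
Let $Q$ be $\e$-flat for $(K,H)$, let $w\in\A(H)$, and let $\eta>0$. Then there exist
\begin{itemize}
\item[(i)] a finite union $J$ of open intervals with endpoints in $F$, such that
$|F\setminus J|\le\eta$,
\item[(ii)] a field $b\in H^1(\R^2,\R^2)$ with compact support in $Q$, such that
$b\cdot\n_\phi\ge0$ on $\Gamma$,
\item[(iii)] a field $w_0\in\A\big((H\cup\Gamma)\setminus(J\times(-\rho,\rho))\big)$,
equal to $w$ outside $Q$,
\end{itemize}
for which $\|w-w_0-b1_{Q^+}\|\le\eta$.
\end{lemma}

\begin{proof}
Assume first that $\Gamma\cap\partial_N\Om=\emptyset$.

\smallskip\noindent{\it Step 1. The constraint on $\Gamma_F$.}
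The two components of $Q\setminus\Delta$ are Lipschitz domains disjoint from $H$. By
Korn's theorem, $w$ is of class $H^1$ in each of them. Let $w^+,w^-\in H^1(Q,\R^2)$ be
extensions of $w$ from the upper and from the lower component, with $w^-=0$ if
$\Gamma\subset\partial\Om$. In $Q$ we set
$$
B:=w^+-w^-,\qquad\hat w:=w^-+B1_{Q^+},\qquad d:=w-\hat w.
$$
Then $d=0$ outside $\Delta$, and $\op d=\op w-(B\cdot\n_\phi)\,dx_1$ by (\ref{opgraph}).
The flux $\psi(x_1):=\int d_1(x_1,x_2)\,dx_2$ therefore satisfies
$$
\psi'\ge\int\tr e(d)\,dx_2-(B\cdot\n_\phi)(x_1,\phi(x_1))
\qquad\mbox{in }{\mathcal D}'(-\rho,\rho).
$$
In particular $\psi\in BV_{\rm loc}$. Over each point of $F$ the set $\Delta$ has a single
point. Hence $\psi$ and $\int\tr e(d)\,dx_2$ vanish a.e.\ on $F$, and so does the
absolutely continuous part of $\psi'$. It follows that $B\cdot\n_\phi\ge0$ a.e.\ on
$\Gamma_F$.

We identify $B$ with its quasi-continuous representative, which agrees a.e.\ on $\Gamma$
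with its trace. We can choose a compact set $F'\subset F$, with
$|F\setminus F'|\le\eta/2$, such that $B\cdot\n_\phi\ge0$ everywhere on $\Gamma_{F'}$, and
every point of $F'$ is a Lebesgue point of $x_1\mapsto d(x_1,\cdot)$ with value zero.

\smallskip\noindent{\it Step 2. The constraint near $\Gamma_{F'}$.}
Fix $\zeta\in C_c^\infty(Q,[0,1])$ with $\zeta=1$ near $\Gamma_F$. Given $\sigma>0$, let
$\n_\sigma$ be a smooth function of $x_1$ with $|\n_\sigma-\n_\phi|\le\sigma$. The function
$$
\beta:=\zeta\max\{-B\cdot\n_\sigma-\sigma|B|,\,0\}
$$
belongs to $H^1_0(Q)$, is quasi-continuous, and vanishes on $\Gamma_{F'}$. A
quasi-continuous function in $H^1(\R^2)$ that vanishes quasi everywhere outside an open
set belongs to $H^1_0$ of that set \cite[Theorem 4.5]{HKM}. So there is
$\beta'\in C_c^\infty(Q\setminus\Gamma_{F'})$ with $\|\beta-\beta'\|_{H^1}\le\sigma$. Let
$$
\kappa:=|\beta-\beta'|+2\sigma\zeta|B|\ge0.
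$$
Then $\kappa\to0$ in $H^1$, hence in $L^p$, as $\sigma\to0$. We fix $\sigma$ so that
$\|\kappa e_21_{Q^+}\|\le\eta/2$. Near $\Gamma_{F'}$ we have $\beta'=0$ and $\zeta=1$, and
therefore
\begin{equation}\label{near}
(B+\kappa e_2)\cdot\n_\phi\ge B\cdot\n_\sigma+\sigma|B|+\beta\ge0.
\end{equation}

\smallskip\noindent{\it Step 3. The splitting.}
Remove from $[\min F',\max F']$ the complementary intervals of $F'$ that are longer than
$r$, and let $J^*$ be the interior of what remains. It is a finite union of open
intervals with endpoints in $F'$, and it contains $F'$ up to a finite set. Let
$Q^*:=J^*\times(-\rho,\rho)$. Since $d$ and $e(d)$ vanish a.e.\ over $F'$, we can take $r$
so small that (\ref{near}) holds on $\Gamma_{J^*}$ and $\|d1_{Q^*}\|\le\eta/2$. Define
$$
w^*:=w-d1_{Q^*}+\kappa e_21_{Q^+}.
$$
Then $\|w^*-w\|\le\eta$. As $d$ vanishes near $\partial Q^*\setminus\Gamma$, the field
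$w^*$ is of class $H^1_{\rm loc}$ outside $H\cup\Gamma\cup\partial_N\Om$. By (\ref{opcut})
and the choice of $F'$ we have $\op(d1_{Q^*})=1_{Q^*}\op d$. Hence
$$
\op w^*=1_{Q^*}\,(B+\kappa e_2)\cdot\n_\phi\,dx_1+
1_{\R^2\setminus Q^*}\,(\op w+\kappa\,dx_1)\ge0.
$$

Choose $J$ as in (i) with $\overline J\subset J^*$, and $\chi\in C_c^\infty(Q^*,[0,1])$
with $\chi=1$ near $\Gamma_{\overline J}$. Set
$$
b:=\chi\,(B+\kappa e_2),\qquad w_0:=w^*-b1_{Q^+}.
$$
Then (ii) follows from (\ref{near}), and $\op w_0=(1-\chi)\op w^*\ge0$. In $Q^*$ we have
$w_0=w^-+(1-\chi)(B+\kappa e_2)1_{Q^+}$, which is of class $H^1$ in $J\times(-\rho,\rho)$.
This proves (iii).

If $\Gamma\subset\partial_N\Om$, no sign condition is required on $\Gamma$. We omit all
assertions about the sign of $B\cdot\n_\phi$, and take $\kappa=0$ and $b=0$ in Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Fix $0<\e<1/100$. Choose squares $Q_1,\dots,Q_k$, $\e$-flat for $(K,H)$ and with disjoint
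closures, which cover $K$ up to a set of length $\e$. Let $\Gamma^j$ be the graph of the
function $\phi^j$ associated with $Q_j$. We apply Lemma~\ref{split} successively in these
squares, with $\eta=\e/k$. We obtain fields $b^j$, open strips
$P_j=J_j\times(-\rho_j,\rho_j)$, and a field $w_0\in\A(H_0)$, where
$$
H_0:=\Big(H\cup\bigcup_j\Gamma^j\Big)\setminus\bigcup_jP_j,\qquad
\Big\|w-w_0-\sum_jb^j1_{Q_j^+}\Big\|\le\e.
$$
By ($F_1$) and (\ref{sumrho}) there is $C_0$, depending only on $\Hu(K)$, such that
\begin{equation}\label{H0}
\Hu(H_0)+\sum_j\Hu(\Gamma^j\setminus K)\le\Hu(H\setminus K)+C_0\e.
\end{equation}

The set $H\cup\bigcup_j\Gamma^j$ belongs to $\Km$. By ($F_2$) it meets the boundary of each
component of $P_j$ only at two points of $\Gamma^j$. Hence $H_0$ has finitely many
components, and $H_0\cup\bigcup_j\Gamma^j\in\Km$ by Lemma~\ref{comp}(i). No component of $K$
is contained in a square $Q_j$, so each of them meets $H_0$. Therefore
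$$
H':=K\cup H_0\cup\bigcup_j\Gamma^j\in\Km.
$$

Let $\delta>0$ be small, and let $\phi_n^j$ and $\Gamma_n^j$ be given by Lemma~\ref{graphs}.
In the coordinates of $Q_j$ we define
$$
b_n^j(x):=\big(b^j+\delta|b^j|e_2\big)\big(x_1,\,x_2-\phi_n^j(x_1)+\phi^j(x_1)\big)\,
1_{\{x_2>\phi_n^j(x_1)\}}.
$$
This field has compact support in $Q_j$ and vanishes outside $\Om$. By (\ref{opgraph}), the
density of its opening with respect to $dx_1$ is
$$
b^j\cdot\n_{\phi_n^j}+\delta|b^j|\ge b^j\cdot\n_{\phi^j}\ge0,
$$
where $b^j$ is evaluated on $\Gamma^j$. So $b_n^j\in\A(\Gamma_n^j)$. The change of variables
preserves area and is $C\delta$-close to the identity in $W^{1,\infty}$. Approximating $b^j$
by smooth fields, we see that $\|b_n^j-b^j1_{Q_j^+}\|\to0$ as $\delta\to0$, uniformly in $n$.

The set $L_n:=K_n\cup H_0\cup\bigcup_j\Gamma_n^j$ has at most $N$ components, with $N$
independent of $n$ and $\delta$. For large $n$ its Hausdorff distance from $H'$ is at most
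$\delta$. By Lemma~\ref{comp}(ii) there is $H_n\in\Km$ with $H_n\supset L_n$ and
$\Hu(H_n\setminus L_n)\le CN\delta$. The field $w_n:=w_0+\sum_jb_n^j$ belongs to $\A(H_n)$.
If $\delta$ is small enough, by (\ref{H0}) and Lemma~\ref{graphs} we have for all large $n$
$$
\|w_n-w\|\le2\e,\qquad\Hu(H_n\setminus K_n)\le\Hu(H\setminus K)+(C_0+1)\e.
$$
A diagonal argument in $\e$ completes the proof.
\end{proof}

\begin{remark}\label{zigzag}
Hausdorff convergence in $\Km$ does not imply the Mosco convergence of the cones $\A(K_n)$,
in contrast with the unconstrained problems of \cite{Ch} and \cite{DEP}. Assume that
$K:=[0,1]\times\{0\}\subset\Om$. Let $K_n$ be the graph over $[0,1]$ of the function $\phi_n$
with $\phi_n(0)=0$ whose slope is alternately $1$ and $-1$ on intervals of length $1/n$.
Suppose that $w_n\in\A(K_n)$ and $\|w_n-w\|\to0$. The regions above and below $K_n$ are
uniformly Lipschitz, so the jumps $[w_n]$, as functions of $x_1$, converge to $[w]$ in
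$L^2(0,1)$. They satisfy $[w_n]_2\ge\phi_n'[w_n]_1$. The characteristic functions of the
sets $\{\phi_n'=\pm1\}$ converge weakly to $1/2$, and so $[w]_2\ge|[w]_1|$. Hence no
displacement with a nonzero purely tangential jump on $K$ can be approximated.
\end{remark}

\section{Existence of quasi-static evolutions}

We can now prove the main theorem. For $n\ge1$ let $t_n^k:=kT/n$. Given a pair $(v_0,K_0)$,
we set $(v_n^0,K_n^0):=(v_0,K_0)$ and, for $k=1,\dots,n$, we choose a solution
$(v_n^k,K_n^k)$ of
\begin{equation}\label{incr}
\min\big\{\G(t_n^k,v,K):\ K\in\Km,\ K\supset K_n^{k-1},\ v\in\A(K)\big\}.
\end{equation}
A solution exists by ($K_1$) and Lemma~\ref{closed}, and it is stable at time $t_n^k$. We
denote by $\tau_n(t)$ the largest node $t_n^k\le t$, and by $(v_n(t),K_n(t))$ the
corresponding pair.

\begin{theorem}\label{main}
Assume (\ref{hyp}), let $g\in W^{1,1}(0,T;H^1(\Om,\R^2))$, and let $(v_0,K_0)$ be stable at
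time $0$. Then there exists a quasi-static evolution $t\mapsto(v(t),K(t))$ with
$(v(0),K(0))=(v_0,K_0)$. More precisely, for any choice of the solutions of (\ref{incr})
there exist such an evolution and a subsequence along which, for every $t\in[0,T]$,
$$
K_n(t)\to K(t),\qquad\Hu(K_n(t))\to\Hu(K(t)),\qquad e(v_n(t))\to e(v(t))\ \mbox{ in }L^2.
$$
\end{theorem}

For example, if $g(0)=0$ and $V(x,0)=0$, then $(0,K_0)$ is stable at time $0$ for every
$K_0\in\Km$.

The proof uses the two-sided energy estimates of the theory of rate-independent systems
(see \cite[Chapter 2]{MR}). The next lemma controls the gap between them. Let
$\omega(s,t):=\int_s^t\|e(\dot g(r))\|_{L^2}\,dr$, and note that
\begin{equation}\label{power}
|\Pw(r,v)-\Pw(r,v')|\le C\|e(v)-e(v')\|_{L^2}\|e(\dot g(r))\|_{L^2}.
\end{equation}

\begin{lemma}\label{time}
Let $(v,K)$ and $(v',K')$ be stable at times $s$ and $t$, with $s\le t$ and $K\subset K'$.
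Then
$$
\|e(v)-e(v')\|_{L^2}\le C\big(\Hu(K'\setminus K)^{1/2}+\omega(s,t)\big).
$$
\end{lemma}

\begin{proof}
Let $X$ be the left-hand side. The field $v'$ minimizes $\E(t,\cdot)$ on the convex set
$\A(K')$, which contains $v$. Comparing it with $(v+v')/2$ gives
$c_1X^2/4\le\E(t,v)-\E(t,v')$. By (\ref{power}) and the stability of $(v,K)$,
$$
\E(t,v)-\E(t,v')\le\E(s,v)-\E(s,v')+CX\omega(s,t)\le\Hu(K'\setminus K)+CX\omega(s,t).
$$
The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Step 1. Estimates.}
Using $(v_n^{k-1},K_n^{k-1})$ as a competitor in (\ref{incr}) and summing, we obtain, for any
two nodes $s\le t$,
\begin{equation}\label{upper}
\G(t,v_n(t),K_n(t))\le\G(s,v_n(s),K_n(s))+\int_s^t\Pw(r,v_n(r))\,dr.
\end{equation}
Since $0\in\A(K_n(t))$, the norms $\|v_n(t)\|$ are bounded uniformly in $n$ and $t$. By
(\ref{upper}) so are the lengths $\Hu(K_n(t))$. By ($K_1$) and ($K_2$), along a subsequence
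$K_n(t)\to K(t)\in\Km$ for every $t$, and ($E_1$) holds.

For two nodes $s\le t$ let
$$
\Lambda_n(s,t):=\G(s,v_n(t),K_n(t))-\G(s,v_n(s),K_n(s)).
$$
By (\ref{upper}), $\Lambda_n(s,t)\le\int_s^t[\Pw(r,v_n(r))-\Pw(r,v_n(t))]\,dr$. Hence
(\ref{power}) and Lemma~\ref{time} give
\begin{equation}\label{gap}
\Lambda_n(s,t)\le C\big(\Hu(K_n(t)\setminus K_n(s))^{1/2}+\omega(s,t)\big)\,\omega(s,t).
\end{equation}
We shall sum such terms by means of the following consequence of the Cauchy--Schwarz
inequality: if $l_i,\omega_i\ge0$ have bounded sums, then
\begin{equation}\label{CS}
\sum_i\big(l_i^{1/2}+\omega_i\big)\omega_i\le C\max_i\omega_i^{1/2}.
\end{equation}

\smallskip\noindent{\it Step 2. For every $t$, each subsequence of $(K_n(t))$ has a taut
subsequence.}
By a diagonal argument we may assume that $K_n(r)\to(K(r),\vartheta_r)$ for every rational
multiple $r\in[0,t]$ of $t$. Since $K_n(0)=K_0$, we have $\vartheta_0=1$. Fix $k\ge1$, and let
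$$
r_i:=it/k,\qquad\omega_i:=\omega(r_{i-1},r_i),\qquad
l_i:=\lim_n\Hu(K_n(r_i)\setminus K_n(r_{i-1})).
$$
For $1\le i\le k$ and $\eta>0$, we apply Theorem~\ref{removal} to the pairs
$(v_n(r_i),K_n(r_i))$, with the energy at time $r_{i-1}$ and with
$U:=\R^2\setminus K(r_{i-1})$. Let $Z$ and $(v_n',K_n')$ be given by that theorem. For large
$n$ the compact set $Z$ does not meet $K_n(r_{i-1})$, so $K_n'\supset K_n(r_{i-1})$. By
stability at the node $s_n:=\tau_n(r_{i-1})$,
\begin{align*}
0&\le\G(s_n,v_n',K_n')-\G(s_n,v_n(s_n),K_n(s_n))\\
&=\G(s_n,v_n',K_n')-\G(s_n,v_n(r_i),K_n(r_i))+\Lambda_n(s_n,\tau_n(r_i)).
\end{align*}
The norms $\|v_n'\|$ are bounded, since the energies are. So in the limit we can replace
$s_n$ by $r_{i-1}$ in the first two terms of the last line. Using Theorem~\ref{removal} and
(\ref{gap}), and letting $\eta\to0$, we get
$$
\int_{K(r_i)\setminus K(r_{i-1})}(\vartheta_{r_i}-1)\,d\Hu\le
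C\big(l_i^{1/2}+\omega_i\big)\omega_i.
$$
By (\ref{CS}) the sum of these integrals tends to $0$ as $k\to\infty$. The integrands are
nonnegative, and the sets $K(r_i)\setminus K(r_{i-1})$ cover $K(t)\setminus K_0$. Given
$\eta>0$, take $k$ such that the sum is less than $\eta^2$. By Chebyshev's inequality, the
sequences $K_n(r_i)$, $0\le i\le k$, satisfy Definition~\ref{taut}.

\smallskip\noindent{\it Step 3. Stability.}
Let $v(t)$ be a minimizer of $\E(t,\cdot)$ on $\A(K(t))$, with $v(0)=v_0$. Fix $t$. From any
subsequence we can extract another one along which $(K_n(t))$ is taut and $v_n(t)$ converges
to some $v\in\A(K(t))$ as in Lemma~\ref{closed}. Let $H\in\Km$ contain $K(t)$ and let
$w\in\A(H)$. If $H_n$ and $w_n$ are given by Theorem~\ref{transfer}, then
$$
\E(\tau_n(t),v_n(t))\le\E(\tau_n(t),w_n)+\Hu(H_n\setminus K_n(t)).
$$
In the limit we obtain
$$
\E(t,v(t))\le\E(t,v)\le\E(t,w)+\Hu(H\setminus K(t)),
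$$
which is ($E_2$). The choice $H=K(t)$ shows that $v$ is a minimizer too, so $e(v)=e(v(t))$.
Therefore $e(v_n(t))\rightharpoonup e(v(t))$ weakly in $L^2$ along the whole subsequence fixed
in Step 1.

\smallskip\noindent{\it Step 4. Energy balance.}
By Step 3 and dominated convergence, $\Pw(\cdot,v_n(\cdot))\to\Pw(\cdot,v(\cdot))$ in
$L^1(0,T)$. Write $\G(t):=\G(t,v(t),K(t))$. By lower semicontinuity and (\ref{upper}),
\begin{equation}\label{upper2}
\G(t)\le\limsup_n\G(t,v_n(t),K_n(t))\le\G(0)+\int_0^t\Pw(r,v(r))\,dr.
\end{equation}
For $s\le t$, stability at time $s$ gives $\G(t)-\G(s)\ge\int_s^t\Pw(r,v(t))\,dr$. By
(\ref{power}) and Lemma~\ref{time},
$$
\G(t)-\G(s)\ge\int_s^t\Pw(r,v(r))\,dr-
C\big(\Hu(K(t)\setminus K(s))^{1/2}+\omega(s,t)\big)\,\omega(s,t).
$$
Summing over finer and finer partitions of $[0,t]$ and using (\ref{CS}), we obtain
$\G(t)\ge\G(0)+\int_0^t\Pw(r,v(r))\,dr$. This proves ($E_3$).

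Hence equality holds in (\ref{upper2}). Along any subsequence as in Step 3, the three terms
of the energy are lower semicontinuous and their sum converges to $\G(t,v,K(t))$. So each of
them converges. This gives the convergence of the lengths and the strong convergence of the
strains.
\end{proof}

\begin{remark}\label{wedge}
Lemma~\ref{closed}, which is needed already to solve (\ref{incr}), is false for $p=1$. Assume
that $[-2,2]^2\subset\Om$. Let $b\in C_c^\infty((-2,2)^2)$ satisfy $b(x)=\beta(x_1)$ for
$|x_2|\le1$, where $\beta\ge1$ on $[0,1]$, $\beta\ge-1$ on $[-1,0]$, $\beta\ge0$ elsewhere,
and $\beta(-1/2)=-1$. Set
\begin{gather*}
\phi_n(x_1):=(1-|x_1|)^+/n,\qquad T_n:=\{0<x_2<\phi_n(x_1)\},\\
K_n:=([-2,2]\times\{0\})\cup\partial T_n,\qquad
v_n:=b\,e_21_{\{x_2>\phi_n(x_1)\}}+n\,e_11_{T_n}.
\end{gather*}
By (\ref{opgraph}), $\op v_n=(\beta+n\phi_n')\,dx_1\ge0$, so $v_n\in\A(K_n)$. The sets $K_n$
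are connected and have bounded lengths, $e(v_n)$ is bounded in $L^2$, and $v_n$ is bounded in
$L^1$. But $v_n$ converges a.e.\ to $b\,e_21_{\{x_2>0\}}$, whose opening $\beta\,dx_1$ is
negative near $x_1=-1/2$. The thin wedge $T_n$, sliding along the crack, carries away the
volume which overlaps in the limit.
\end{remark}

\end{document}
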